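\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\MPl}{M_{\rm Pl}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}
\title{An Exponentially Wide Window on the Postinflationary QCD Axion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shift-symmetric coupling to the inflaton is known to keep the Peccei-Quinn (PQ) symmetry unbroken during single-field inflation for decay constants $f_a\lesssim600H_I$, where $H_I$ is the inflationary Hubble scale. We show that for a canonical PQ field no choice of couplings improves this by more than a factor of four, but that the ceiling is exponentiated when the PQ field space is negatively curved. With the same fields, inflaton operator and naturalness conditions, we obtain $f_a\lesssim4\times10^{11}H_I$. The hyperbolic metric that achieves this is protected by symmetry and is optimal for a given bound on the curvature. With a non-derivative coupling it also exceeds by seven orders of magnitude the energy bound that limits any restoration of a canonical field with a fixed quartic potential. The curvature leads to transient walls. We prove that no planar wall is stable and solve for their decay in the thin-wall limit, finding lifetimes much shorter than the time at which axion oscillations begin. In single-field inflation with $H_I\gtrsim5$~TeV, the axion can then be post-inflationary for every $f_a$ up to the overclosure limit.
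\end{abstract}

\maketitle

\section{Introduction}

The QCD axion explains the absence of strong CP violation~\cite{PQ} and can account for the dark matter (DM)~\cite{misalignment}. It is the pseudo-Goldstone boson of a global $U(1)$ Peccei-Quinn (PQ) symmetry, and its decay constant $f_a$ fixes its mass, $m_a\simeq5.7\times10^{-3}\GeV^2/f_a$~\cite{mass}.

Its cosmology is decided by the state of that symmetry during inflation. If the symmetry is broken then and never restored, the axion acquires isocurvature perturbations, and for $f_a\sim10^{11}\GeV$ axion DM requires a Hubble scale $H_I\lesssim10^7\GeV$~\cite{Planck}. If it breaks only afterward, one has a post-inflationary axion (PIA), which escapes this bound and is produced largely by cosmic strings~\cite{GHV,Buschmann}. Inflationary fluctuations alone restore the symmetry only for $f_a\lesssim H_I$~\cite{stochastic}.

Bao, Fan and Li~\cite{BFL} showed that the operator $(\partial\phi)^2|\chi|^2$, which preserves the shift symmetry of the inflaton $\phi$, can hold the PQ field $\chi$ at the origin. In single-field inflation this ``heavy-lifting'' works for $f_a\lesssim600H_I$.

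Three routes to larger $f_a/H_I$ are known. The first makes the radial PQ mode very light and lifts it with a Hubble-induced mass~\cite{DRT}, or with the curvaton and non-derivative variants of Ref.~\cite{BFL}; see also Ref.~\cite{Yin}. This route is limited by the energy needed to sit on top of the PQ potential. The second, due to Lee, Verner and Yu~\cite{LVY}, shrinks the PQ scale during inflation by a function of $\phi$, so that fluctuations randomize the phase. It uses a coupling that breaks the shift symmetry, and it leaves open both the residual isocurvature and whether strings reach scaling in time. The third is the clockwork axion~\cite{clockwork}, where $f_a$ is exponentially above the symmetry-breaking scale. There a wall network generically survives until the QCD epoch, which restricts that scale to ${\cal O}(100)$~TeV or less~\cite{Higaki}.

In this article we remove the ceiling on heavy-lifting without these drawbacks. We observe that the conditions of Ref.~\cite{BFL} constrain the \emph{radius} of the vacuum circle, whereas $f_a$ measures its \emph{circumference}. On a negatively curved field space the circumference grows exponentially with the radius. This gives $f_a\lesssim4\times10^{11}H_I$ in single-field inflation, with the PQ field heavy and weakly coupled during inflation.

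Hyperbolic field spaces are familiar from $\alpha$-attractors~\cite{alpha}. Tadepalli~\cite{Tadepalli} has used the PQ metric and potential that we adopt, in the opposite regime: the vacuum lies in the nearly flat region, and a large displacement during inflation suppresses the isocurvature of a pre-inflationary axion. What is new here is the exponential PIA window, its optimality and radiative stability, and the fate of the resulting defects.

Section~\ref{sec:lift} derives the bounds on $f_a$, Sec.~\ref{sec:window} describes the resulting window, and Sec.~\ref{sec:conc} concludes. Appendix~\ref{app:walls} treats the decay of the walls, and App.~\ref{app:chain} obtains the geometry from a renormalizable potential.

\section{Heavy-lifting on a Curved Field Space}
\label{sec:lift}

We write $\chi=re^{i\theta}/\sqrt2$ and consider the effective field theory (EFT), in signature $(+---)$,
\begin{align}
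{\cal L}={}&\tfrac12(\partial\phi)^2-V(\phi)+\tfrac12(\partial r)^2+\tfrac12f(r)^2(\partial\theta)^2\nonumber\\
&-U(r)-\frac{cX}{2\Lambda^2}r^2,\qquad U=\frac{\lambda}{8}(r^2-F^2)^2.
\label{eq:L}
\end{align}
Here $\Lambda$ is the cutoff, $c$ and $\lambda$ are positive, and $X=(\partial\phi)^2$. We will also consider $X=V(\phi)$. Smoothness at the origin requires $f(0)=0$ and $f'(0)=1$, and $f(r)=r$ is the model of Ref.~\cite{BFL}. The anomaly comes from one heavy quark~\cite{KSVZ} with mass $m_Q(r)e^{i\theta}$, so the domain wall number is one. In the vacuum, the decay constant and the radial mass are
\begin{equation}
f_a=f(F),\qquad m_\rho=\sqrt\lambda\,F.
\end{equation}

Below, $X$ denotes the inflationary background value, $\dot\phi_0^2$ or $3H_I^2\MPl^2$, with $\MPl$ the reduced Planck mass.\footnote{As in Ref.~\cite{BFL}, we evaluate $X$ when the observable modes leave the horizon and assume that the lift persists until inflation ends. If $\dot\phi_0^2$ later exceeds $\Lambda^4$, this is an assumption about the completion of the derivative operator. For $X=V$ the cutoff is never exceeded, since $V$ decreases.} The PQ potential during inflation is $\frac12m_{\rm eff}^2r^2+\frac{\lambda}{8}r^4$ plus a constant. The origin is its only minimum, and the field is heavy there, if
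\begin{equation}
m_{\rm eff}^2=\frac{cX}{\Lambda^2}-\frac{\lambda F^2}{2}\ge\frac94H_I^2.
\label{eq:heavy}
\end{equation}
We impose all the consistency conditions of Ref.~\cite{BFL}:
\begin{align}
X&\lesssim\Lambda^4, & cF^2&\ll\Lambda^2,\nonumber\\
\frac{c^2}{16\pi^2}&\lesssim\lambda, & \frac{c\Lambda^2}{16\pi^2}&\lesssim\lambda F^2.
\label{eq:cond}
\end{align}
The first line controls the expansion in $X$ and the correction to the inflaton action in the PQ vacuum. The second limits the inflaton loop corrections to $U$. The function $f$ enters none of them.

These conditions bound the radius. Equation~\eqref{eq:heavy} and $cF^2<\Lambda^2$ give $X/F^2>cX/\Lambda^2>9H_I^2/4$, or
\begin{equation}
F<\frac{2\sqrt X}{3H_I}.
\label{eq:radius}
\end{equation}
In single-field inflation, the scalar amplitude $A_s=2.1\times10^{-9}$~\cite{Planck} fixes $\dot\phi_0=H_I^2/(2\pi\sqrt{A_s})\simeq3470H_I^2$. A flat field space therefore has $f_a\lesssim2300H_I$ for any couplings.

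A flat field space obeys a second bound, which does not depend on how the symmetry is restored. Provided that the other contributions to the energy density are non-negative at $r=0$, the barrier $U(0)=m_\rho^2f_a^2/8$ cannot exceed $3H_I^2\MPl^2$. Hence
\begin{equation}
\text{flat:}\quad m_\rho f_a\le\sqrt{24}\,H_I\MPl.
\label{eq:energy}
\end{equation}
This applies to thermal and Hubble-induced masses and to every variant in Ref.~\cite{BFL}.

We now ask how large $f(F)$ can be. The field space has Gaussian curvature $K=-f''/f$. Loops correct its metric by a relative amount of order $|K|\Lambda^2/16\pi^2$, so perturbativity requires $|K|\le1/L^2$ for some scale $L$ with
\begin{equation}
\frac{\Lambda^2}{16\pi^2L^2}\ll1.
\label{eq:pert}
\end{equation}
Let $s(r)=L\sinh(r/L)$. The curvature bound implies
\begin{equation}
(f's-fs')'=(f''-f/L^2)\,s\le0.
\end{equation}
Since $f's-fs'$ vanishes at the origin, $f/s$ cannot increase from its initial value of one. This is the Sturm comparison argument, and it gives
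\begin{equation}
f_a\le L\sinh(F/L),
\label{eq:main}
\end{equation}
with equality for the hyperbolic plane $f=s$. We adopt this metric from now on. Near the origin it adds the dimension-six operator $j_\mu j^\mu/6L^2$, where $j_\mu=r^2\partial_\mu\theta$. For the quark we take
\begin{equation}
m_Q(r)=\sqrt2\,yL\tanh(r/2L),
\end{equation}
which reduces to the usual Yukawa coupling $y\chi$ at small $r$.

The gain in Eq.~\eqref{eq:main} requires $F\gg L$, so we must check that the theory is radiatively stable at $r\gg L$. When $\lambda=c=y=0$ it has an exact $SU(1,1)$ symmetry, which fixes the metric up to its normalization and makes all points equivalent. Symmetry-breaking counterterms are therefore built from $r^2$, $m_Qe^{i\theta}$ and their covariant derivatives~\cite{covariant}. The quark mass and its covariant derivatives are bounded. For $r$ itself, with $G_{ij}$ the field-space metric,
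\begin{equation}
\nabla_i\nabla_jr=\frac{\coth(r/L)}{L}\left(G_{ij}-\nabla_ir\nabla_jr\right).
\end{equation}
Iterating this identity shows that every covariant derivative of $r$ is bounded for $r>L$. At each loop order the counterterms thus grow at most as a power of $r$, and no term proportional to $e^{r/L}$ is generated.

At one loop the scalar mass matrix $\nabla_i\nabla_jU$ has eigenvalues $U''$ and $U'\coth(r/L)/L$, and
\begin{equation}
\delta U=\frac{\Lambda^2}{32\pi^2}\left[U''+\frac{\coth(r/L)}{L}U'-12m_Q^2\right].
\label{eq:loop}
\end{equation}
The logarithmic terms are smaller by the ratio of the squared masses to $\Lambda^2$. For $F\gg L$ the scalar terms change the squared mass at the origin by the fraction $\Lambda^2/(48\pi^2L^2)$ and move the minimum by
\begin{equation}
\frac{\delta F}{L}=-\frac{\Lambda^2}{32\pi^2L^2}\left(1+\frac{3L}{F}\right).
\end{equation}
Both effects are small by Eq.~\eqref{eq:pert}, however large $F/L$ is. The quark term matters only near the origin, where it shifts the squared mass by $-3y^2\Lambda^2/8\pi^2$. Finally, the gradients produced when the field leaves the origin are of order $(\partial r)^2\sim2U(0)$, and higher-derivative operators are suppressed by $(\partial r)^2/L^2\Lambda^2$. We therefore add the conditions
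\begin{equation}
\frac{3y^2\Lambda^2}{8\pi^2}\lesssim\lambda F^2,\qquad\frac{\lambda F^4}{4}\ll L^2\Lambda^2.
\label{eq:extra}
\end{equation}

\begin{table}[t]
\caption{Consistency conditions and reach in single-field inflation, for $L=\Lambda/4$ and $y=0.01$. The first column of numbers keeps the couplings of Ref.~\cite{BFL}.}
\label{tab:check}
\begin{ruledtabular}
\begin{tabular}{lcc}
Quantity & Ref.~\cite{BFL} & Eq.~\eqref{eq:bench}\\
\hline
$m_{\rm eff}^2/H_I^2$ & 2.25 & 2.35\\
$X/\Lambda^4$ & 0.01 & 0.06\\
$cF^2/\Lambda^2$ & 0.12 & 0.11\\
$c^2/(16\pi^2\lambda)$ & 0.06 & 0.06\\
$c\Lambda^2/(16\pi^2\lambda F^2)$ & 0.51 & 0.53\\
$\Lambda^2/(16\pi^2L^2)$ & 0.10 & 0.10\\
$3y^2\Lambda^2/(8\pi^2\lambda F^2)$ & 0.03 & 0.11\\
$\lambda F^4/(4L^2\Lambda^2)$ & 0.006 & 0.005\\
\hline
$f_a/H_I$, flat & 570 & 710\\
$f_a/H_I$, hyperbolic & $9\times10^6$ & $4\times10^{11}$
\end{tabular}
\end{ruledtabular}
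\end{table}

Table~\ref{tab:check} shows that the curvature raises $f_a$ by four orders of magnitude even if no coupling of Ref.~\cite{BFL} is changed. A better benchmark with similar margins is
\begin{gather}
\Lambda=2X^{1/4},\quad F=12X^{1/4},\quad L\ge\Lambda/4,\nonumber\\
c=3\times10^{-3},\quad\lambda=10^{-6},\quad y=10^{-2}.
\label{eq:bench}
\end{gather}
It has $m_{\rm eff}^2=6.78\times10^{-4}\sqrt X$, so Eq.~\eqref{eq:heavy} holds whenever $\sqrt X\ge3470H_I^2$. The other conditions do not depend on $X$. As $L$ decreases from infinity to $\Lambda/4$, the ratio $F/L$ rises to $24$, and $f_a$ takes every value in the range
\begin{equation}
12X^{1/4}\le f_a\le6.6\times10^9X^{1/4}.
\label{eq:range}
\end{equation}
Smaller $f_a$ is obtained in the flat model by lowering $F$ at fixed $\lambda F^2$. The values in Eq.~\eqref{eq:bench} are renormalized ones. As in dimensional transmutation, an order-one change of $F/L$ moves $f_a$ by many decades, but no cancellation is needed to make $F/L$ large.

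For single-field inflation (case 1), $X^{1/4}\simeq59H_I$, and our main result is
\begin{equation}
\text{case 1:}\quad f_a\lesssim4\times10^{11}H_I.
\label{eq:case1}
\end{equation}
In the curvaton scenario (case 2), $X=2\epsilon H_I^2\MPl^2$, and we take the slow-roll parameter $\epsilon=0.02$ of Ref.~\cite{BFL}. For the non-derivative coupling (case 3), $X=3H_I^2\MPl^2$. Then
\begin{align}
\text{case 2:}\quad f_a&\lesssim3\times10^9\sqrt{H_I\MPl},\\
\text{case 3:}\quad f_a&\lesssim9\times10^9\sqrt{H_I\MPl},
\end{align}
where we consider only $f_a\ll\MPl$. In these two cases a flat model can also reach large $f_a$ if $m_\rho$ is made small enough, so the proper comparison is with Eq.~\eqref{eq:energy}. Our benchmark has $m_\rho=0.012X^{1/4}$ and reaches $m_\rho f_a=8\times10^7\sqrt X$. This exceeds the flat bound by a factor $3\times10^6$ in case 2 and $3\times10^7$ in case 3.

\section{Enlarged Window of Post-inflationary Axion}
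\label{sec:window}

For a standard thermal history, a PIA makes up the DM at $f_a\sim10^{10\text{--}11}\GeV$~\cite{GHV,Buschmann}. With early matter domination ending above $1$~MeV, Ref.~\cite{BFL} estimates that this extends to $f_a\simeq2.7\times10^{14}\GeV$. We take that overclosure limit as the upper edge of the range of interest.

The lower edge in $H_I$ is set by the heavy quark. In our benchmark $m_Q\ge7\times10^{-3}X^{1/4}$, and we require $m_Q\gtrsim2$~TeV, roughly the collider limit. It suffices that
\begin{equation}
X^{1/4}\gtrsim3\times10^5\GeV.
\label{eq:Xmin}
\end{equation}
At this value Eq.~\eqref{eq:range} already extends to $2\times10^{15}\GeV$. The whole range of interest is therefore covered for
\begin{equation}
H_I\gtrsim
\begin{cases}
5\times10^3\GeV & \text{(case 1)},\\
2\times10^{-7}\GeV & \text{(case 2)},\\
2\times10^{-8}\GeV & \text{(case 3)}.
\end{cases}
\label{eq:window}
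\end{equation}
For comparison, case 1 of Ref.~\cite{BFL} needs $H_I\gtrsim2\times10^8\GeV$ to reach $f_a=10^{11}\GeV$, and $H_I\gtrsim5\times10^{11}\GeV$ to cover the range.

The curvature does not affect the inflationary fluctuations, which have $r\lesssim H_I$, while $L\ge29H_I$. By Eq.~\eqref{eq:heavy}, superhorizon modes of $\chi$ decay as $e^{-3N/2}$ over $N$ e-folds, and their dimensionless power spectrum scales as $k^3$~\cite{ChenWang}. The transition thus starts from white noise on large scales, as a thermal transition does, and there is no scale-invariant axion isocurvature.\footnote{In case 2, and for early matter domination, the requirements of Ref.~\cite{BFL} on the perturbations of the curvaton or the decaying matter still apply.}

This is a much stronger form of restoration than that of Ref.~\cite{LVY}. For modular weight one and a quartic coupling of $8$, that mechanism has a threshold $f_a\simeq2.9\times10^{13}\GeV$, and larger weights go higher. The threshold is defined by about $20\%$ of the initial phase coherence surviving ten e-folds. Here an initial displacement is reduced by $e^{-15}\simeq3\times10^{-7}$ over the same interval, at weak coupling and without choosing a particular inflaton potential.

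After inflation $X$ decreases and the origin becomes unstable. The field space is flat there, so uncorrelated phases and strings arise by the Kibble mechanism~\cite{Kibble}. The released energy $U(0)$ is a fraction $cF^2/4\Lambda^2\simeq0.03$ of the value of $X$ at that time. Radial quanta decay to relativistic axions at the rate $m_\rho^3/(32\pi L^2)$ for $F\gg L$, which is $(f_a/L)^2$ times faster than in a flat model. Any subsequent matter-dominated period dilutes these axions.

There is one new effect. A smooth phase gradient costs an energy proportional to $f(r)^2$. When $f_a\gg F$, it is cheaper for neighboring domains to be joined by a thin wall, in which the field cuts across the interior of the vacuum circle. If such walls persisted, we would face the problem of the clockwork axion~\cite{Higaki}.

They do not persist, because PQ charge flows through them and equalizes the phases. In App.~\ref{app:walls} we show that the only static planar wall has a phase jump $\Delta=\pi$ and tension $\sigma=\frac23\sqrt\lambda F^3$, and that it is unstable. For $F\gg L$, a planar wall with any initial jump $\Delta_0\in(0,\pi)$ evolves as
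\begin{equation}
\cos\frac{\Delta(t)}{2}=e^{\Gamma t}\cos\frac{\Delta_0}{2},\qquad
\Gamma=\frac{\sqrt\lambda F^2L}{2f_a^2}.
\label{eq:decay}
\end{equation}
It disappears after the finite time $\Gamma^{-1}\ln\sec(\Delta_0/2)$. For uniformly distributed jumps, the surviving fraction is $\frac2\pi\arcsin e^{-\Gamma t}$. Each jump relaxes to zero the short way around the circle, so the winding numbers remain and define ordinary axion strings. In our benchmark,
\begin{equation}
\frac{\Gamma}{m_a}\gtrsim600\left(\frac{X^{1/4}}{3\times10^5\GeV}\right)^{3}\frac{2.7\times10^{14}\GeV}{f_a}.
\label{eq:early}
\end{equation}
The axion starts to oscillate at a Hubble rate $H_*\le m_a/3$. Everywhere in the window, the wall lifetime $\Gamma^{-1}$ is therefore below $10^{-3}H_*^{-1}$.

For the network as a whole we can give only estimates. A scaling wall network has energy density of order $\sigma H$. Its share of the total is largest at $H\sim\Gamma$, where
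\begin{equation}
\frac{\sigma}{3\Gamma\MPl^2}=\frac{4F}{9L}\frac{f_a^2}{\MPl^2}\lesssim10^{-7}.
\end{equation}
A string may keep a ribbon of wall as its core. Minimizing $\sigma\ell-\pi f_a^2\ln\ell$ gives a width $\ell\sim\pi f_a^2/\sigma\lesssim\Gamma^{-1}$, which is much less than $m_a^{-1}$. Outside the cores, the axion displaces the radial mode by $\delta r/L\simeq f_a^2(\partial\theta)^2/m_\rho^2L^2$. This is negligible at the QCD epoch, since $m_\rho^2L^2>10^{17}\GeV^4$.

At that epoch the theory is thus the usual one of an axion with thin strings and domain wall number one. Like Ref.~\cite{BFL}, we rely on the attractor behavior seen in simulations~\cite{GHV} for the approach to scaling, and we have not simulated the transient wall stage. The logarithm in the string tension is $\ln(1/\ell H)$, which is smaller than usual, so the value of $f_a$ that gives the observed DM abundance will shift.

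\section{Conclusions}
\label{sec:conc}

Heavy-lifting limits the distance from the symmetric point to the PQ vacuum. For a given bound on the field-space curvature, the largest decay constant at that distance is $L\sinh(F/L)$, and a radiatively stable metric attains it. This raises the single-field PIA ceiling from $600H_I$ to $4\times10^{11}H_I$ with the inflaton shift symmetry intact, and it evades the energy bound on flat models. The walls that accompany the hierarchy are unstable and short-lived. For the Hubble scales in Eq.~\eqref{eq:window}, symmetry restoration no longer limits $f_a$. The overclosure limit remains, and we have not improved it.

Several questions follow: {\it 1)} a lattice study of the wall stage would test the approach to scaling and fix the DM abundance for wide string cores; {\it 2)} for axion-like particles with larger $f_a$, the walls may produce gravitational waves peaked at a frequency set by $\Gamma$; {\it 3)} we have assumed an exact PQ symmetry, and its quality should be examined in completions such as that of App.~\ref{app:chain}; {\it 4)} near the edge of Eq.~\eqref{eq:Xmin}, both the heavy quark and the radial mode have masses of a few TeV, which invites collider study.

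\appendix

\section{Decay of the transient walls}
\label{app:walls}

We set $X=0$ and neglect the expansion, as is appropriate once $H\ll\Gamma$. Primes on fields denote derivatives along the wall normal $x$, and $U'=dU/dr$. We define $p=\sqrt{2U(0)}=\sqrt\lambda F^2/2$. A static planar solution has two constants of motion,
\begin{equation}
J=f^2\theta',\qquad E=\frac{r'^2}{2}+\frac{J^2}{2f^2}-U.
\label{eq:integrals}
\end{equation}
Finite tension requires $r\to F$ and vanishing gradients at infinity, so $J=E=0$. The solution then lies on a diameter of the field space. Letting $r$ take either sign along it, the only non-constant solution is the kink
\begin{equation}
r=F\tanh(m_\rho x/2).
\end{equation}
It has $r'(0)=p$, $r''=U'$ and $\sigma=\int r'^2dx=\frac23\sqrt\lambda F^3$.

We first prove that the kink is unstable for all $F$ and $L$. Let $\psi$ be the proper distance from the diameter. The metric is $\cosh^2(\psi/L)dr^2+d\psi^2$, and the distance $d$ from the origin obeys $\cosh(d/L)=\cosh(r/L)\cosh(\psi/L)$. Expanding to second order in $\psi$ gives
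\begin{equation}
\ddot\psi-\psi''+{\cal W}\psi=0,\quad
{\cal W}=\frac{r'^2}{L^2}+\frac{U'}{L}\coth\frac rL.
\end{equation}
The function $C=L\cosh(r/L)$ satisfies ${\cal W}C-C''=U'/\sinh(r/L)$. For $\psi=Ch$, an integration by parts then yields
\begin{align}
Q&\equiv\int(\psi'^2+{\cal W}\psi^2)\,dx\nonumber\\
&=\int\left[C^2h'^2+LU'\coth(r/L)\,h^2\right]dx.
\end{align}
Choose $h=e^{-k|x|}$. We have $C^2\le f_a^2+L^2$, $U'\coth(r/L)\le-|r''|$ and $h^2\ge1-2k|x|$. Also $\int|r''|dx=2p$ and $\int|xr''|dx=2F$. With $D=f_a^2+L^2+4FL$, it follows that
\begin{equation}
Q\le kD-2pL,\qquad\int\psi^2dx\le D/k.
\end{equation}
At $k=pL/D$ the Rayleigh quotient is at most $-k^2$. There is therefore a mode that grows at a rate of at least
\begin{equation}
\frac{pL}{f_a^2+L^2+4FL}.
\label{eq:rate}
\end{equation}

We next follow the nonlinear decay for $F\gg L$. The wall thickness $m_\rho^{-1}$ is shorter than $\Gamma^{-1}$ by the exponentially small factor $FL/2f_a^2$. The interior is thus quasi-static and obeys Eq.~\eqref{eq:integrals} with a slowly varying current $J$. The constant $E\simeq J^2/2f_a^2$ is negligible. The closest approach to the origin, $r_t$, is fixed by $J=f(r_t)\sqrt{2U(r_t)}$, and the phase jump across the wall is
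\begin{equation}
\Delta=2\int_{r_t}\frac{J\,dr}{f\sqrt{2Uf^2-J^2}}.
\end{equation}
The integrand falls as $e^{-2(r-r_t)/L}$. We may therefore extend the integral to infinity and replace $2U$ by $p^2$, with a relative error of order $(r_t+L)^2/F^2$. Substituting $u=\coth(r/L)$ gives
\begin{equation}
\frac\Delta2=\int_1^{u_t}\frac{du}{\sqrt{u_t^2-u^2}}=\arccos\left(\tanh\frac{r_t}{L}\right).
\end{equation}
Hence $\sinh(r_t/L)=\cot(\Delta/2)$, and the wall acts as a Josephson junction with the current-phase relation
\begin{equation}
J=pL\cot(\Delta/2).
\end{equation}

Outside the wall $\theta$ is a free massless field with $\theta'=J/f_a^2$ on both faces.\footnote{The process resembles phase equilibration after bubble collisions~\cite{KV}.} For outgoing waves, $\dot\theta=-\theta'$ at $x>0$ and $\dot\theta=\theta'$ at $x<0$. Therefore
\begin{equation}
\dot\Delta=-\frac{2J}{f_a^2}=-2\Gamma\cot\frac\Delta2,\qquad\Gamma=\frac{pL}{f_a^2}.
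\end{equation}
This is equivalent to $\frac{d}{dt}\cos(\Delta/2)=\Gamma\cos(\Delta/2)$, which gives Eq.~\eqref{eq:decay}. The approximation fails only when $r_t$ is comparable to $F$, by which time $\Delta\simeq4e^{-r_t/L}$ is exponentially small. As a check, $\pi-\Delta$ initially grows at the rate $\Gamma$, which agrees with Eq.~\eqref{eq:rate} for $f_a\gg F$.

\section{A renormalizable origin of the metric}
\label{app:chain}

The results above use only the EFT. Here we show that a hyperbolic region many curvature lengths deep can arise from canonical fields. We borrow the charge assignment of clockwork models~\cite{clockwork}, but arrange the potential so that there is a single phase transition. Take $n$ complex fields $\chi_j$ with PQ charges $2^j$, $j=0,\dots,n-1$, and couple the quark to $\chi_0$. With $S=\sum_j|\chi_j|^2$, let
\begin{align}
V_{\rm PQ}={}&g^2\sum_{j=1}^{n-1}|w\chi_j-\chi_{j-1}^2|^2\nonumber\\
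&+\frac\lambda2(S-nw^2)^2+\frac{cX}{\Lambda^2}S.
\label{eq:chain}
\end{align}
Only the inflaton coupling is non-renormalizable.

The first line vanishes exactly on the valley $\chi_j=wz^{2^j}$, $z\in\mathbb C$, along which $S$ increases monotonically with $|z|$. The second line is a parabola in $S$ with its minimum at $S_0=nw^2-cX/\lambda\Lambda^2$. The global minimum is therefore the origin for $S_0\le0$ and a single circle for $S_0>0$. At $X=0$ that circle is $|z|=1$, and
\begin{equation}
f_a^2=2w^2\sum_{j=0}^{n-1}4^j=\tfrac23(4^n-1)w^2.
\end{equation}
Writing $z=e^{-\tau+i\theta}$, the metric on the valley is $f^2(d\tau^2+d\theta^2)$ with
\begin{equation}
f^2=2w^2\sum_j4^je^{-2^{j+1}\tau}\simeq\frac{w^2}{2\ln2}\,\frac1{\tau^2}.
\end{equation}
The last step replaces the sum by an integral for $2^{-n}\ll\tau\ll1$. This is the hyperbolic metric with $L^2=w^2/(2\ln2)$.

It remains to show that the other fields stay heavy for any $n$. Let $z_j=\chi_j/w$, $u_j=z_j-z_{j-1}^2$, and let ${\cal J}=\partial u/\partial z$. We claim that if all $|u_j|\le\eta<1/4$, then for every vector $v$
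\begin{equation}
\|{\cal J}^\dagger v\|\ge\gamma\|v\|,\qquad\gamma=\sqrt{5-4\eta}-2>0.
\label{eq:gap}
\end{equation}
The components of $b={\cal J}^\dagger v$ are $b_j=v_j-2\bar z_jv_{j+1}$, with $v_0=v_n=0$. The number $\alpha=(1+\gamma)/2$ obeys $\alpha^2+\eta=1-\alpha<\alpha$. Let $k$ be the first index with $|z_k|<\alpha$, or $k=n-1$ if there is none. By induction, $|z_j|\le1-\alpha$ for all $j>k$. Hence
\begin{align}
(1+\gamma)|v_{j+1}|&\le|v_j|+|b_j| &&(j<k),\nonumber\\
|v_j|&\le(1-\gamma)|v_{j+1}|+|b_j| &&(j>k).
\end{align}
The triangle inequality gives $\gamma\|v_{j\le k}\|\le\|b_{j<k}\|$ and $\gamma\|v_{j>k}\|\le\|b_{j>k}\|$. Adding the squares proves Eq.~\eqref{eq:gap}.

At $\eta=0$, this shows that the first line of Eq.~\eqref{eq:chain} gives every transverse mode a mass of at least $(\sqrt5-2)gw$. With $v=u$, it shows that gradient descent reduces $\|u\|$ by at least $\gamma$ per unit distance in $z_j$. Every point with $\|u\|\le\eta$ thus lies within $\|u\|/\gamma$ of the valley. The energy density released in the transition is $\lambda n^2w^4/2$, which corresponds to $\|u\|\ll1/4$ if $8\lambda n^2\ll g^2$. In that regime the dynamics reduces to the single field $z$. The separate strings of the individual $\chi_j$, which sustain the clockwork wall network~\cite{Higaki}, lie far from the valley.

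Scalar loops tilt the valley by about $g^4w^4/\pi^2$ per field, which is negligible for $g^4\ll\pi^2\lambda$. Both conditions on $g$ can be met if $\lambda\ll(\pi/8)^2n^{-4}$, so the couplings need fall only as a power of $\ln(f_a/w)$. The potential along the valley differs from $U$, and the metric differs near its center and edge. The chain is therefore an example of the geometry, and we do not claim that it reproduces the benchmark of Eq.~\eqref{eq:bench}.

\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. {\bf 38}, 1440 (1977); S.~Weinberg, {\it ibid.} {\bf 40}, 223 (1978); F.~Wilczek, {\it ibid.} {\bf 40}, 279 (1978).
\bibitem{misalignment} J.~Preskill, M.~B.~Wise and F.~Wilczek, Phys. Lett. B {\bf 120}, 127 (1983); L.~F.~Abbott and P.~Sikivie, {\it ibid.}, 133; M.~Dine and W.~Fischler, {\it ibid.}, 137.
\bibitem{mass} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, arXiv:1511.02867.
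\bibitem{Planck} Y.~Akrami {\it et al.} (Planck), arXiv:1807.06211.
\bibitem{GHV} M.~Gorghetto, E.~Hardy and G.~Villadoro, arXiv:1806.04677; arXiv:2007.04990.
\bibitem{Buschmann} M.~Buschmann {\it et al.}, Nature Commun. {\bf 13}, 1049 (2022), arXiv:2108.05368.
\bibitem{stochastic} D.~H.~Lyth and E.~D.~Stewart, Phys. Rev. D {\bf 46}, 532 (1992); M.~Gorghetto, E.~Hardy, H.~Nicolaescu, A.~Notari and M.~Redi, arXiv:2311.09315.
\bibitem{BFL} Y.~Bao, J.~Fan and L.~Li, Phys. Rev. Lett. {\bf 130}, 241001 (2023), arXiv:2209.09908.
\bibitem{DRT} M.~Dine, L.~Randall and S.~D.~Thomas, Phys. Rev. Lett. {\bf 75}, 398 (1995).
\bibitem{Yin} W.~Yin, arXiv:2412.17802.
\bibitem{LVY} S.~J.~Lee, S.~Verner and B.~Yu, arXiv:2612.35521.
\bibitem{clockwork} K.~Choi and S.~H.~Im, arXiv:1511.00132; D.~E.~Kaplan and R.~Rattazzi, arXiv:1511.01827; T.~Higaki, K.~S.~Jeong, N.~Kitajima and F.~Takahashi, arXiv:1512.05295.
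\bibitem{Higaki} T.~Higaki, K.~S.~Jeong, N.~Kitajima, T.~Sekiguchi and F.~Takahashi, arXiv:1606.05552; see also A.~J.~Long, arXiv:1803.07086.
\bibitem{alpha} R.~Kallosh, A.~Linde and D.~Roest, arXiv:1311.0472.
\bibitem{Tadepalli} S.~C.~Tadepalli, arXiv:2601.22221.
\bibitem{KSVZ} J.~E.~Kim, Phys. Rev. Lett. {\bf 43}, 103 (1979); M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. B {\bf 166}, 493 (1980).
\bibitem{covariant} L.~Alvarez-Gaum\'e, D.~Z.~Freedman and S.~Mukhi, Annals Phys. {\bf 134}, 85 (1981); R.~Alonso, E.~E.~Jenkins and A.~V.~Manohar, arXiv:1511.00724.
\bibitem{ChenWang} X.~Chen and Y.~Wang, arXiv:0911.3380.
\bibitem{Kibble} T.~W.~B.~Kibble, J. Phys. A {\bf 9}, 1387 (1976).
\bibitem{KV} T.~W.~B.~Kibble and A.~Vilenkin, Phys. Rev. D {\bf 52}, 679 (1995).
\end{thebibliography}

\end{document}
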